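\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\title{The second best colourings in Erd\H os's problem on balanced lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os asked how many lines of a projective plane of odd order $q$ can be balanced, that is, can contain equally many red and blue points in a two-colouring of the plane. The best colourings have $q+1$ unbalanced lines. Blokhuis, Mark\'o, Sz\H onyi and Weiner proved that in $\PG(2,q)$, $q>3$, every other colouring has at least $2q+1$.

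We describe all colourings attaining this bound, for every odd $q>3$. They arise from maximum scattered subspaces over the subfields of $\F_q$. We also study the variant in which a balanced line has $r$ red points, $3\leq r\leq q-2$. Here we show that a non-trivial colouring has at least $3(q+1)/2$ unbalanced lines, and we determine the cases of equality.
\end{abstract}

\bigskip

{\it MSC2020 subject classification:} 51E20, 51E21, 05B25

\section{Introduction}

Colour each point of $\PG(2,q)$, $q=p^h$, $p$ an odd prime, red or blue. A line is balanced if it contains the same number of points of the two colours. In the 1980s Erd\H os asked for the largest possible number of balanced lines, see \cite{BMSW} for the history. The answer is $q^2$, and the $q+1$ unbalanced lines of an optimal colouring are concurrent. Blokhuis, Mark\'o, Sz\H onyi and Weiner \cite{BMSW} studied the colourings which come next, in the following more general setting. For related questions on secant sizes see \cite{NW}.

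\begin{definition}
Fix non-negative integers $r$ and $b$ with $r+b=q+1$. A line is \emph{balanced} if it has $r$ red and $b$ blue points. A colouring is \emph{trivial} if there is a point $P$ such that, apart from $P$, $r$ lines through $P$ are entirely red and the other $b$ are entirely blue.
\end{definition}

The question of Erd\H os is the case $r=b$.

\begin{result}[\cite{BMSW}]
\label{known}
Consider a colouring of $\PG(2,q)$, where $q>3$ is odd.
\begin{enumerate}[\rm(1)]
\item If $r=b$ and the colouring is non-trivial, then there are at least $2q+1$ unbalanced lines.
\item If $r=b$ and some point lies on no unbalanced line, then there are at least $2q+2$ unbalanced lines.
\item Suppose that $r\leq b$, that the unbalanced lines cover the plane, and that there are at most $2q$ of them. Then the colouring is trivial, or the set of red points is a single point, a line together with a point off it, or a Baer subplane.
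\end{enumerate}
\end{result}

The goal set in \cite{BMSW} is to describe all colourings with at most $2q+1$ unbalanced lines. For the question of Erd\H os, Result \ref{known} leaves open the colourings with exactly $2q+1$. Two constructions are given in \cite{BMSW}. One recolours a single point of a trivial colouring. The other colours red a Baer subplane and $(q-1)/2$ of its tangents at one point. For primes $q\geq 19$ that paper has a complete description, which reaches well beyond $2q+1$ lines.

In this paper we solve the problem for all odd $q>3$. Example \ref{scattered} builds a colouring from any scattered $\F_m$-subspace of size $q$ in $\F_q^2$, where $\F_m$ is a subfield of $\F_q$. We call it a \emph{scattered colouring over $\F_m$}. The two known constructions are the cases $m=q$ and $m=\sqrt q$, so there are further ones whenever $h\geq 3$. We prove two characterizations.

\medskip
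\noindent
{\bf Theorem \ref{main}} \emph{Let $q>3$ be odd and let $r=b$. A colouring of $\PG(2,q)$ has exactly $2q+1$ unbalanced lines if and only if it is a scattered colouring over a subfield of $\F_q$.}

\medskip
\noindent
{\bf Theorem \ref{general}} \emph{Let $q$ be odd and let $r,b\geq 3$. A non-trivial colouring of $\PG(2,q)$ with fewer than $(8q+12)/5$ unbalanced lines is a scattered colouring over $\F_3$, and it has exactly $3(q+1)/2$ unbalanced lines. Such colourings exist for every $q=3^h\geq 9$.}
\medskip

Theorem \ref{general} includes the colourings in which every line has $r$ mod $p$ red points. These are excluded from the classification for general $r$ in \cite{BMSW}. As reported there, Mark\'o showed that for odd $q$ they have more than $4q/3$ unbalanced lines. For $r\neq b$ we do not classify the colourings with between $(8q+12)/5$ and $2q+1$ unbalanced lines. Section \ref{further} shows that not all of them are scattered.

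In the dual plane, the unbalanced lines in Theorem \ref{main} form a blocking set of size $2q+1$. This is one more than the size up to which a blocking set is known to contain a unique minimal one \cite{Szonyi}. In Section \ref{blocking} we describe how uniqueness can fail at this size. In Section \ref{collinearsection} we combine this with Sz\H onyi's $1$ mod $p$ theorem to show that the essential points are collinear. The proof is then completed by the theorem on sets determining few directions.

\section{Scattered colourings}

Until Section \ref{further} we work in the dual plane. Thus the \emph{lines} of $\PG(2,q)$ are coloured, and a \emph{point} is balanced if it lies on exactly $r$ red lines. The order $q$ is always odd. A $k$-secant of a point set is a line meeting it in $k$ points, and a tangent is a $1$-secant.

\begin{notation}
The \emph{weight} $w(P)$ of a point $P$ is the number of red lines through $P$ minus $r$. So $P$ lies on $r+w(P)$ red and on $b-w(P)$ blue lines. The weight $w(\ell)$ of a line is the sum of the weights of its points. We write $S$ for the set of points of non-zero weight and $R$ for the set of red lines, and we put $c=|R|-(q+1)r$.
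\end{notation}

The next lemma consists of standard counts. For $c=0$, its last formula appears in \cite{BMSW}.

\begin{lemma}
\label{counts}
Blue lines have weight $c$ and red lines have weight $c+q$. Moreover,
\[\sum_{P\in S}w(P)=(q+1)c+qr,\qquad \sum_{P\in S}w(P)^2=c^2+qc+qrb.\]
\end{lemma}

\begin{proof}
Let $\rho(P)=r+w(P)$. The sum of $\rho$ over a line is $|R|$ if the line is blue and $|R|+q$ if it is red. Over the whole plane, $\sum\rho(P)=(q+1)|R|$ and $\sum\rho(P)^2=|R|(|R|+q)$. Now substitute $|R|=c+(q+1)r$.
\end{proof}

Interchanging the colours exchanges $r$ and $b$, and replaces $w$ by $-w$ and $c$ by $-c-q$.

Write $\PG(2,q)=\AG(2,q)\cup\ell_\infty$. A point of $\ell_\infty$ is a direction \emph{determined} by $U\subseteq\AG(2,q)$ if it is collinear with two points of $U$. Let $\F_m$ be a subfield of $\F_q$. An $\F_m$-subspace $U$ of $\F_q^2$ is \emph{scattered} if each line through the origin meets it in $1$ or $m$ points, see Blokhuis and Lavrauw \cite{BL}. We need those of size $q$, the maximum scattered subspaces. An example is $\{(x,x^m)\colon x\in\F_q\}$. We allow $m=q$, in which case $U$ is a line.

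Such a subspace determines
\[N=\frac{q-1}{m-1}\]
directions. An affine line meets it in $0$ or $m$ points if its direction is determined, and in exactly one point otherwise. Hence each affine point outside $U$ lies on exactly $\lambda=(N-1)/m$ lines meeting $U$ in $m$ points.

\begin{example}
\label{scattered}
Let $U$ be a scattered $\F_m$-subspace of size $q$, and suppose that $\lambda\leq r\leq \lambda+q+1-N$. Choose $r-\lambda$ directions not determined by $U$. Colour red the affine lines with these directions and the $m$-secants of $U$. Colour the other affine lines blue, and give $\ell_\infty$ either colour.

A \emph{scattered colouring over $\F_m$} is a colouring obtained in this way, up to collineations and interchanging the colours.
\end{example}

\begin{proposition}
\label{size}
In Example \ref{scattered}, let $r,b\geq 2$. Put $\varepsilon=1$ if $\ell_\infty$ is red and $\varepsilon=0$ otherwise. Then $|S|=2q+1-N$ if $r=q/m+\varepsilon$, and $|S|=2q+1$ in all other cases.
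\end{proposition}

\begin{proof}
The affine points outside $U$ are balanced, and the points of $U$ have weight $N-\lambda=q/m$. An undetermined direction lies on $\varepsilon$ or $q+\varepsilon$ red lines, so it is unbalanced. Each of the $N$ determined directions lies on $q/m+\varepsilon$ red lines.
\end{proof}

Since $N\leq (q-1)/2$, the value $r=(q+1)/2$ is admissible for every $m$, and for $q>3$ it gives $|S|=2q+1$. If $q=3^h\geq 9$, then $m=3$ and $r=q/3+\varepsilon$ are admissible, and they give $|S|=3(q+1)/2$.

We will recognize scattered colourings with the help of the following theorem.

\begin{result}[\cite{BBBSS,Ball}]
\label{directions}
Let $U$ be a set of $q$ points of $\AG(2,q)$ which does not determine every direction. Let $s$ be the largest power of $p$ such that each line with a determined direction meets $U$ in a multiple of $s$ points. If $s>2$, then $\F_s$ is a subfield of $\F_q$ and $U$ is a translate of an $\F_s$-subspace.
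\end{result}

\begin{lemma}
\label{recognize}
Suppose that $U=S\setminus\ell_\infty$ consists of $q$ points of the same weight $u>0$, and that every direction determined by $U$ has weight $c$. Then the colouring is scattered over $\F_m$, where $m=q/u$.
\end{lemma}

\begin{proof}
A $k$-secant of $U$ with a determined direction has weight $c+ku$. So either it is blue and $k=0$, or it is red and $k=m$. Some line has $k\geq2$, hence $m$ is a divisor of $q$ and $m\geq 3$. Counting from a point of $U$ shows that $(q-1)/(m-1)$ directions are determined. By Result \ref{directions}, $U$ is a translate of an $\F_m$-subspace, and this subspace is scattered.

The affine lines with a fixed undetermined direction contain one point of $U$ each. Thus they have the same weight and the same colour. The affine points outside $U$ are balanced, so this colour is red for exactly $r-\lambda$ of these directions.
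\end{proof}

\section{\texorpdfstring{Blocking sets of size $2q+1$}{Blocking sets of size 2q+1}}
\label{blocking}

A blocking set is a point set meeting every line. One of its points is \emph{essential} if it lies on a tangent, and the blocking set is \emph{minimal} if all its points are essential. We recall three classical facts.

\begin{result}[\cite{Jamison,BS,BB}]
\label{affine}
A point set meeting every line of $\AG(2,q)$ has at least $2q-1$ points. Each essential point of a blocking set $B$ of $\PG(2,q)$ lies on at least $2q+1-|B|$ tangents to $B$.
\end{result}

\begin{result}[\cite{Bruen}]
\label{bruen}
A blocking set of $\PG(2,q)$ containing no line has at least $q+\sqrt q+1$ points.
\end{result}

\begin{result}[\cite{Szonyi}]
\label{onemodp}
A minimal blocking set of $\PG(2,q)$ with fewer than $3(q+1)/2$ points meets every line in $1$ mod $p$ points.
\end{result}

In this section $S$ may be any blocking set of size $2q+1$, and colours play no role. Let $E$ be the set of its essential points and put $T=S\setminus E$. The set $E$ is not empty, since the $q+1$ lines through a point outside $S$ cannot all contain two points of $S$. The first step of the next proof is the usual argument for the uniqueness statement mentioned in the introduction.

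\begin{lemma}
\label{multipartite}
Every line missing $E$ is a $2$-secant of $S$. Let $\Gamma$ be the graph on $T$ whose edges are these lines. If $E$ is not a blocking set, then $\Gamma$ is a complete multipartite graph with at least two parts.
\end{lemma}

\begin{proof}
Let $\ell$ miss $E$. No point of $\ell\cap S$ lies on a tangent, so $S\setminus\ell$ meets every line other than $\ell$. By Result \ref{affine}, $|\ell\cap S|\leq 2$. Equality holds because $\ell$ is not a tangent.

Let $I$ be a maximal independent set of $\Gamma$. Then $B=S\setminus I$ is a blocking set containing $E$. A vertex $X\in T\setminus I$ has a neighbour in $I$, so it is essential for $B$. By Result \ref{affine}, it lies on at least $|I|$ tangents to $B$. These lines miss $E$, so they are edges joining $X$ to $I$. Hence every vertex outside $I$ is adjacent to every vertex of $I$. As this holds for each maximal independent set, $\Gamma$ is complete multipartite. If $E$ is not a blocking set, then $\Gamma$ has an edge, and so it has at least two parts.
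\end{proof}

From now on the lines missing $E$ are called \emph{edges}. For a line meeting $E$, we denote by $j$ and $k$ the numbers of its points in $E$ and in $T$, respectively. These $k$ points belong to a single part of $\Gamma$.

\begin{lemma}
\label{bipartite}
Let $q\geq5$. Suppose that $E$ is not contained in a line and that $\Gamma$ has exactly two parts, $A$ and $A'$. Write $|A|=q-i$ and $|A'|=q-i'$. Then the following statements hold, and so do those obtained by interchanging $(A,i)$ and $(A',i')$.
\begin{enumerate}[\rm(1)]
\item $|E|=i+i'+1$ and $i'\geq 3$.
\item Each point of $A$ lies on exactly $i'+1$ lines meeting $E$. Summing over these lines,
\[\sum (j-1)=i,\qquad \sum (k-1)=q-i-1.\]
\item If $i'\leq (q-1)/2$, then every line meets $A\cup E$ in $1$ mod $p$ points. In particular, $j\equiv1\pmod p$ for each line meeting both $A'$ and $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
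The value of $|E|$ follows from $|S|=2q+1$. The set $A\cup E$ is a blocking set of size $q+1+i'$. It is minimal, since the points of $E$ keep their tangents and the edges are tangents at the points of $A$. It is not a line, so by minimality it contains no line. Result \ref{bruen} gives $i'\geq\sqrt q>2$, and Result \ref{onemodp} gives (3).

A point of $A$ lies on $q-i'$ edges. The remaining $i'+1$ lines through it meet $E$ and cover $A\cup E$. This proves (2).
\end{proof}

\section{The essential points are collinear}
\label{collinearsection}

Throughout this section $q\geq 5$ and $r=b=(q+1)/2$. We assume that the set $S$ of unbalanced points is a blocking set of size $2q+1$, and we keep the notation $E$, $T$ and $\Gamma$.

Both $r$ and $r-1$ are coprime to $q=2r-1$. The weights of the points of $S$ are non-zero integers in $[-r,r]$. Two different weights are congruent mod $q$ only if they are
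\begin{equation}
\label{pairs}
r \mbox{ and } 1-r,\qquad\mbox{or}\qquad r-1 \mbox{ and } -r.
\end{equation}
Points of weight $r$ and $r-1$ lie on no blue line and on exactly one blue line, respectively. Points of weight $-r$ and $1-r$ lie on no red line and on exactly one red line, respectively.

By Lemma \ref{counts}, every point of $E$ has weight $c$ or $c+q$. Two vertices of $\Gamma$ with a common neighbour have congruent weights mod $q$, and their weights are equal if the two edges have the same colour. When $\Gamma$ has at least three parts, any two vertices have a common neighbour.

In the next three lemmas we suppose, aiming at a contradiction, that \emph{$E$ is not contained in a line}.

\begin{lemma}
\label{oneweight}
All points of $E$ have the same weight.
\end{lemma}

\begin{proof}
Suppose that both $c$ and $c+q$ occur. By \eqref{pairs}, after interchanging the colours if necessary, $c=1-r$ and $c+q=r$. The only red line through a point of weight $1-r$ contains every point of weight $r$. So if there were two points of weight $r$, then $E$ would be collinear. Hence there is exactly one such point $Z$, it belongs to $E$, and every red line meeting $E$ passes through $Z$. Since $|R|=qr+1$, the number of red edges is
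\[|R|-(q+1)=q(r-1).\]

No point has weight $-r$, since all lines through $Z$ are red. Thus the weights on $T$ lie in $[1-r,r-1]$, where congruent integers are equal. It follows that all edges have the same weight. They are therefore all red, of weight $r$. The red lines through $X\in T$ are $XZ$ and the edges at $X$, so $X$ has degree $r+w(X)-1$.

If $\Gamma$ has at least three parts, then every vertex has weight $r/2$, and counting edges gives $|T|(3r-2)=4q(r-1)$. This is impossible, since $3r-2>4$ is coprime to $q$ and to $r-1$.

If $\Gamma$ has two parts, then the degrees $q-i'$ and $q-i$ show that the weights on them are $r-i'$ and $r-i$. Hence $i+i'=r$, and the number of edges is $(q-i)(q-i')=q(r-1)+ii'$. So $ii'=0$, contrary to Lemma \ref{bipartite} (1).
\end{proof}

After interchanging the colours if necessary, we may assume that all points of $E$ have weight $c$. Put $d=q+1-|E|$. Then $|T|=q+d$, and $d<q$ since $E$ is not collinear. Let $\beta(X)=r-w(X)$ be the number of blue lines through $X$. Lemma \ref{counts} gives
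\begin{equation}
\label{total}
\sum_{X\in T}\beta(X)=d(r-c),
\end{equation}
and for an edge $XX'$ it gives
\begin{equation}
\label{edge}
\beta(X)+\beta(X')=
\begin{cases}
1-c & \mbox{if $XX'$ is red,}\\
q+1-c & \mbox{if $XX'$ is blue.}
\end{cases}
\end{equation}

\begin{lemma}
\label{negative}
We have $d\geq0$ and $c<0$, and there is a red edge.
\end{lemma}

\begin{proof}
If $c=r$, then by \eqref{total} every point of $S$ has weight $r$. A line through two of them has weight $r+q$, so $r$ divides $q$, which is false. Hence $c<r$, and \eqref{total} yields $d\geq0$. A blocking set with at most $q+1$ points is a line, so $E$ is not a blocking set and $\Gamma$ has at least two parts.

Suppose that all edges are blue. Each vertex has degree at least $\max\{d,1\}$. If $\Gamma$ has two parts, then $\beta$ is constant on each of them, and by \eqref{edge} the left-hand side of \eqref{total} is at least $\max\{d,1\}(q+1-c)$. If there are more parts, then it equals $(q+d)(q+1-c)/2$. Both numbers exceed $d(r-c)$. So there is a red edge, and \eqref{edge} gives $c\leq 1$.

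As $c$ is the weight of a point of $S$, it is not $0$. Suppose that $c=1$. Then $\beta$ vanishes at the ends of a red edge. Since $\Gamma$ is connected, \eqref{edge} shows that all values of $\beta$ on $T$ are divisible by $q$. By \eqref{total}, $q$ divides $d(r-1)$, so $d=0$. Thus $|E|=q+1$ and all points of $T$ have weight $r$. A line with $j\geq2$ has weight $j+kr=q+1$. As $E$ is not a line, $k=1$ and $j=r$. Counting $E$ from one of its points now shows that $r-1$ divides $q$, a contradiction.
\end{proof}

Write $c=-y$, where $1\leq y\leq r$. On a line meeting $E$, the total weight of the points of $T$ is
\begin{equation}
\label{Tweight}
(j-1)y \mbox{ if the line is blue,}\qquad q+(j-1)y \mbox{ if the line is red.}
\end{equation}

\begin{lemma}
\label{allred}
All edges are red.
\end{lemma}

\begin{proof}
Otherwise, as $\Gamma$ is connected, some vertex lies on edges of both colours. Let $X$ and $Y$ be their other ends, with $w(X)=w(Y)+q$. These weights form one of the pairs in \eqref{pairs}.

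Suppose first that $\Gamma$ has at least three parts. Then all weights on $T$ are congruent to $w(X)$, and $2w(X)\equiv -y\pmod q$. Since $1\leq y\leq r<q-1$, this forces $w(X)=r-1$ and $y=1$. So $\beta\equiv1\pmod q$ on $T$, and \eqref{total} gives $d\equiv d(r+1)\pmod q$. Hence $d=0$. But then $\beta=0$ on $T$ by \eqref{total}, a contradiction.

Thus $\Gamma$ has two parts, say $X,Y\in A$. Every point of $A$ has weight $w(X)$ or $w(Y)$. Every point of $A'$ is adjacent to both $X$ and $Y$, so it has weight $c-w(Y)$.

Consider the $i'+1\geq4$ lines through $Y$ meeting $E$. By \eqref{Tweight}, each blue one contains a point of $A$ of weight $w(X)$. If $w(X)=r$, then they are all red, whereas $Y$ lies on only one red line. Therefore $w(X)=r-1$ and $w(Y)=-r$. All these lines are now blue, and each is the only blue line through some point of weight $r-1$. A second point of weight $-r$ would lie on all of them, so $Y$ is the only such point. The points of $A'$ have weight $r-y$, which is non-zero and hence positive.

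By \eqref{Tweight}, every line through $X$ meeting $E$ has $k\geq3$. Indeed, a red one satisfies $k(r-1)\geq q$, and the blue line $XY$ satisfies $(k-1)(r-1)\geq r$. Lemma \ref{bipartite} (2) gives $q-i-1\geq 2(i'+1)$, that is,
\begin{equation}
\label{first}
i+i'\leq q-3-i'.
\end{equation}
In particular $i'\leq(q-1)/2$. A point of $A'$ lies on $y$ blue lines, and exactly one of them is an edge. The others have $j>1$ by \eqref{Tweight}, so they have $j\geq p+1\geq4$ by Lemma \ref{bipartite} (3). By Lemma \ref{bipartite} (2),
\begin{equation}
\label{second}
3(y-1)\leq i'.
\end{equation}

Equation \eqref{total}, with $d=q-i-i'$, reads $2q-i+(q-i')y=(q-i-i')(r+y)$. Rearranging it and using \eqref{first}, \eqref{second} and $i\leq q$, we get
\[q(r-2)=(i+i')r+i(y-1)\leq (q-3-i')r+qi'/3.\]
Hence $3r-2q+i'(r-q/3)\leq0$. Since $i'\geq3$, the left-hand side is at least $6r-3q=3$, a contradiction.
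\end{proof}

\begin{proposition}
\label{collinear}
The set $E$ is contained in a line.
\end{proposition}

\begin{proof}
Suppose not, so that the three lemmas above apply. All edges have weight $q-y$.

First assume that $\Gamma$ has at least three parts. Then every point of $T$ has weight $a=(q-y)/2$. The two sums in Lemma \ref{counts} give
\[|T|(a+y)=q(r+y),\qquad |T|(a^2-y^2)=q(r^2-y-2y^2).\]
So $(a-y)(r+y)=r^2-y-2y^2$, which simplifies to $(y+1)(y-r)=0$. Thus $y=r$, and the first equation becomes $|T|(3r-1)=4qr$. This is impossible, since $3r-1>4$ is coprime to $q$ and to $r$.

Hence $\Gamma$ has two parts $A$ and $A'$, with constant weights $a$ and $a'$. We have $a+a'=q-y\geq r-1$. If one of these weights were negative, then the other would be $r$, and $y$ would be $r$ as well. The line joining a point of weight $r$ to a point of $E$ could then have neither colour. So $a,a'>0$. Put $\beta=r-a$ and $\beta'=r-a'$. By \eqref{edge}, $y=\beta+\beta'-1$, and \eqref{total} becomes
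\begin{equation}
\label{last}
(q-i-i')(r-1)=i\beta'+i'\beta.
\end{equation}

Since $i+i'=q-d\leq q$, we may assume that $i'\leq(q-1)/2$. Take a point of $A'$. The $i+1$ lines through it which meet $E$ have $j\equiv1\pmod p$. Exactly $\beta'$ of them are blue, and these have $j\geq4$ by \eqref{Tweight}. Hence $3\beta'\leq i'$.

The red ones satisfy $ka'=q+(j-1)y$. The right-hand side is either the odd number $q$ or at least $q+3$, while $2a'\leq q+1$. So these lines have $k\geq3$, and
\[q-i'-1\geq 2(i+1-\beta')\geq 2i+2-2i'/3.\]
It follows that $i\leq(q-1)/2$ as well, and by symmetry $3\beta\leq i$.

Now Lemma \ref{bipartite} (3) applies to both parts. A line meeting $E$ misses at least one of them, so it has $j\equiv1$ and $k\equiv0\pmod p$. By Lemma \ref{bipartite} (2),
\[q-i-1\geq2(i'+1),\qquad q-i'-1\geq2(i+1),\]
and therefore $i+i'<2q/3$. The left-hand side of \eqref{last} is then larger than $q(q-1)/6$. The right-hand side is at most
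\[\frac{2ii'}{3}\leq\frac{(i+i')^2}{6}<\frac{2q^2}{27}<\frac{q(q-1)}{6}.\]
This contradiction proves the proposition.
\end{proof}

\section{Characterizations of scattered colourings}

\subsection{The question of Erd\H os}

\begin{theorem}
\label{main}
Let $q>3$ be odd and let $r=b$. A colouring of $\PG(2,q)$ has exactly $2q+1$ unbalanced lines if and only if it is a scattered colouring over a subfield of $\F_q$.
\end{theorem}

\begin{proof}
Scattered colourings have this property by Proposition \ref{size}. For the converse we work in the dual plane. By Result \ref{known} (2), $S$ is a blocking set of size $2q+1$. By Proposition \ref{collinear} there is a line $\ell$ containing $E$, and we may choose it with $|\ell\cap S|\geq2$.

If some point of $\ell$ were not in $S$, then the other $q$ lines through it would be $2$-secants by Lemma \ref{multipartite}, giving $|S|\geq 2q+2$. So $\ell\subseteq S$, and $U=S\setminus\ell$ has $q$ points. Take $\ell$ as the line at infinity. The affine lines through a point of $\ell\setminus E$ are edges, so every direction determined by $U$ belongs to $E$.

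On an affine line through a point of $E$, the total weight of the points of $U$ is divisible by $q$. Each point of $U$ lies on a line containing no other point of $U$, and its weight is not divisible by $q$. Hence $\ell\setminus E$ is not empty. A point of this set is adjacent to every point of $U$, so all weights on $U$ are congruent mod $q$.

Suppose that these weights are not all equal. By \eqref{pairs} they are coprime to $q$, so a line joining a point of $U$ to a point of $E$ contains all $q$ points of $U$. Then $S$ is the union of two lines $\ell$ and $\ell'$, and $E=\ell\cap\ell'$. Each point of $\ell\setminus E$ is adjacent to points of two different weights, which determines its own weight. So the weight is constant on $\ell\setminus E$, and we exchange the roles of $\ell$ and $\ell'$.

We may thus assume that all points of $U$ have the same weight $u$. After interchanging the colours if necessary, $u>0$. Let $Z\in E$. A line joining $Z$ to a point of $U$ has larger weight than $Z$, and both weights belong to $\{c,c+q\}$. Hence $w(Z)=c$, and Lemma \ref{recognize} completes the proof.
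\end{proof}

A scattered $\F_{\sqrt q}$-subspace of size $q$ is the affine part of a Baer subplane. So Theorem \ref{main} has the following consequence.

\begin{corollary}
Let $r=b$, and let $q>3$ be an odd prime or the square of an odd prime. Up to interchanging the colours, the two constructions of \cite{BMSW} give all colourings with $2q+1$ unbalanced lines. \qed
\end{corollary}

\subsection{\texorpdfstring{Arbitrary $r$ and $b$}{Arbitrary r and b}}

The count of $2$-secants at the start of the next proof is familiar from the study of the dual code of a projective plane, see for example \cite{BI}.

\begin{theorem}
\label{general}
Let $q$ be odd and let $r,b\geq 3$. A non-trivial colouring of $\PG(2,q)$ with fewer than $(8q+12)/5$ unbalanced lines is a scattered colouring over $\F_3$, and it has exactly $3(q+1)/2$ unbalanced lines. Such colourings exist for every $q=3^h\geq 9$.
\end{theorem}

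\begin{proof}
The examples were given after Proposition \ref{size}. Now let $n=|S|<(8q+12)/5$. Note that $q\geq5$, so $n\leq 2q$. For $r,b\geq3$, the three exceptional sets in Result \ref{known} (3) have more than $2q$ unbalanced lines. So in the dual plane some line misses $S$. We may assume that it is blue, and then $c=0$.

Since $|w(P)|\leq q-2$ for every point $P$, the set $S$ has no tangents. Thus each $P\in S$ lies on at least $2(q+1)-(n-1)=2q+3-n$ lines which are $2$-secants. The second point of such a line has weight congruent to $-w(P)$ mod $q$. So the residues of the weights on $S$ come in pairs of distinct opposite residues, and each occurs at least $2q+3-n>n/4$ times. Hence there are just two residues, $z$ and $-z$, where $0<z<q/2$.

If all weights were smaller than $q/2$, then every red line would contain at least three points of $S$. By Lemma \ref{counts} this would give
\[3(q+1)r=3|R|\leq\sum_{P\in S}(r+w(P))=(n+q)r,\]
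that is, $n\geq2q+3$. So the weight $q-z$ occurs. Then $q-z\leq b$, which means that $r\leq z+1\leq(q+1)/2$. Result \ref{known} (2) excludes $r=(q+1)/2$. Thus $r<q/2$, and the only possible weights on $S$ are $-z$, $z$ and $q-z$.

Let $M$ and $H$ be the sets of points of weight $-z$ and $q-z$, respectively, and fix a point $Y$ of weight $z$. Each of the $b-z\geq q-2z>0$ blue lines through $Y$ meets $M$. So $|M|\geq b-z>0$. It follows that $z\leq r$, and hence $z\in\{r-1,r\}$. We claim that $M\cup H$ is collinear.

If $z=r$, then the points of $M$ lie on no red line, and each point of $H$ lies on exactly one blue line. That line contains $M$. Since $|M|\geq q+1-2r\geq2$, the claim follows.

If $z=r-1$, then the points of $H$ lie on no blue line, and each point of $M$ lies on exactly one red line. That line contains $H$, so the claim follows unless $|H|=1$. In that case $2z$ of the red lines through $Y$ miss $H$, and therefore they miss $M$ as well. Each of them contains $q/z$ points of weight $z$. So $z\geq2$ is a proper divisor of $q$, whence $z\leq q/3$ and $q\geq9$. As $|M|\geq b-z=q-2z$, we obtain
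\[n\geq 2+2z(q/z-1)+(q-2z)\geq 5q/3+2>(8q+12)/5,\]
a contradiction. The claim is proved.

Take the line containing $M\cup H$ as $\ell_\infty$, and put $U=S\setminus\ell_\infty$. All points of $U$ have weight $z$. In both cases above, the affine lines through a point of $M$ are blue and those through a point of $H$ are red. So each of these lines contains exactly one point of $U$. Hence $|U|=q$, and no direction in $M\cup H$ is determined by $U$. No point of $\ell_\infty$ has weight $z$, since each of the $q$ affine lines through it would contain at least two points of $U$. Therefore all determined directions have weight $0=c$.

By Lemma \ref{recognize}, the colouring is scattered over $\F_m$ with $m=q/z$, and
\[n=2q+1-\frac{q-1}{m-1}.\]
As before, $z\geq r-1\geq2$ is a proper divisor of $q$, so $q\geq9$. If $m\geq5$, then $n\geq(7q+5)/4>(8q+12)/5$. Hence $m=3$ and $n=3(q+1)/2$.
\end{proof}

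\section{A further example}
\label{further}

Theorem \ref{main} does not extend to all values of $r$. The following example lifts the case $p=3$ of a construction of Kiss and Somlai \cite{KS} by means of the trace. We describe it in the original plane, with coloured points.

\begin{example}
Let $q=3^h\geq9$ and $r=q/3$. For $x\in\F_q$, let $\overline x\in\{0,1,2\}$ be the integer representing $\Tr_{q/3}(x)$. Colour the affine point $(x,y)$ red if $\overline x+\overline y\geq3$, and colour all other points of $\PG(2,q)$ blue. This colouring has $2q+1$ unbalanced lines, and it is not scattered.
\end{example}

Indeed, the characteristic function of the red points is $(\overline x+\overline y-\overline{x+y})/3$. So an affine line on which $x$, $y$ and $x+y$ are all non-constant has $q/3$ red points. In each of the three remaining parallel classes, the numbers $0$, $q/3$ and $2q/3$ occur equally often. Together with the line at infinity, this gives $2q+1$ unbalanced lines. At most $2q/3+1$ of them pass through any one point, whereas in a scattered colouring with $2q+1$ unbalanced lines there is a point all of whose lines are unbalanced.

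\end{document}
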